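\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[height=8.85in,width=6.45in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[colorlinks,linktocpage]{hyperref}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bH{\mathbb{H}}
\def\bR{\mathbb{R}}
\def\cS{\mathcal{S}}
\def\BW{\mathrm{BW}}
\def\Cl{\mathrm{Cl}}
\def\Z#1{\mathbb{Z}/#1\mathbb{Z}}
\def\sotimes{\mathbin{\hat\otimes}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title[The super Frobenius-Schur indicator as a signature]{The super Frobenius-Schur indicator and\\ the signature of the trace form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ichikawa and Tachikawa says that the super Frobenius-Schur indicator of an irreducible supermodule of a twisted group superalgebra vanishes when the supermodule is complex, and is otherwise the eighth root of unity recording its class in the Brauer-Wall group $\BW(\bR)=\Z8$.
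We give a short proof.
The real and imaginary parts of the indicator turn out to be normalized signatures of a trace form, because a real symmetric matrix with eigenvalues $0,\pm1$ has trace equal to its signature.
The proof treats the eight real types at once, and uses neither the ordinary Frobenius-Schur theorem, nor restriction to the even subgroup, nor tensor products of supermodules.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Frobenius and Schur \cite{FS} found that the average of $\chi(g^2)$ over a finite group is $+1$, $0$ or $-1$ according as the irreducible character $\chi$ is of strictly real, complex or quaternionic type.
A nonzero value thus names the Brauer class of a simple factor of the real group algebra.
Ichikawa and Tachikawa \cite{IT} extended this to superalgebras, where the two Brauer classes are replaced by eight Brauer-Wall classes.
Our aim is to give a simpler proof of their theorem.

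We begin with the Brauer-Wall group \cite{Wall}, \cite[Ch.~IV]{Lam}.
All algebras and modules are finite-dimensional, and $F$ is $\bR$ or $\bC$.
A superalgebra over $F$ is central simple if it has no nonzero proper graded ideal and its even central elements are the scalars.
Two such superalgebras $B,B'$ are equivalent if
\begin{equation}\label{morita}
B\sotimes\End(W)\simeq B'\sotimes\End(W')
\end{equation}
for some nonzero super vector spaces $W,W'$, or what is the same, if they are matrix superalgebras over the same division superalgebra.
The super tensor product $\sotimes$ makes the equivalence classes into a group $\BW(F)$.
Wall showed that $\BW(\bC)=\Z2$ and $\BW(\bR)=\Z8$.
As in \cite{IT}, we take the generator $1$ to be the class of $\Cl(1)=F\oplus Fu$, with $u$ odd and $u^2=1$.

Next, fix a finite group $G$, a homomorphism $\varphi:G\to\Z2$ with fibers $G_0,G_1$, and a two-cocycle $\alpha:G\times G\to\Z2$.
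The superalgebra $A=\bC[G]_{\varphi,\alpha}$ has a basis $e_g$ of parity $\varphi(g)$, with $e_ge_h=(-1)^{\alpha(g,h)}e_{gh}$.
Let $*$ be the conjugate-linear automorphism of $A$ fixing each $e_g$.

The statement of the theorem relies on the super version of Wedderburn's theory \cite{Wall,Jozefiak}.
The superalgebra $A$ is semisimple, and so is a product of simple factors.
Each factor has one irreducible supermodule up to an even or odd isomorphism,\footnote{Odd isomorphisms are allowed throughout, as they are in \cite{IT}. We do not assume that $\varphi$ is surjective or that $\alpha$ is normalized.}
and as a left module it is a direct sum of copies of that supermodule.
The factor $A_\rho$ belonging to an irreducible supermodule $(\rho,V)$ is either $\End(\bC^{r|s})$, with $\dim V=r+s$, or $\End(\bC^m)\sotimes\Cl(1)$, with $\dim V=2m$.
Its class $q(\rho)\in\BW(\bC)$ is $0$ or $1$ respectively, so that
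\begin{equation}\label{dim}
\dim V=\sqrt2^{\,q(\rho)}d_\rho,\qquad\text{where } d_\rho:=\sqrt{\dim A_\rho}.
\end{equation}

The conjugate supermodule $\bar\rho(a)=\overline{\rho(a^*)}$ belongs to the factor $A_\rho^*$.
We call $\rho$ real if $\bar\rho\simeq\rho$, that is, if $A_\rho^*=A_\rho$, and complex if not.
For real $\rho$, the fixed points of $*$ in $A_\rho$ form a central simple superalgebra $B_\rho$ over $\bR$ with complexification $A_\rho$.
The class of $\rho$ in $\BW(\bR)$ is by definition that of $B_\rho$.

Write $i=\sqrt{-1}$ and $\chi(g)=\tr_V\rho(e_g)$.
Parities in exponents are read as the integers $0$ and $1$.

\begin{theorem}[Ichikawa and Tachikawa \cite{IT}]\label{main}
For an irreducible supermodule $\rho$ of $\bC[G]_{\varphi,\alpha}$, let
\[
\cS(\rho):=\frac{1}{\sqrt2^{\,q(\rho)}|G|}\sum_{g\in G}i^{\varphi(g)}(-1)^{\alpha(g,g)}\chi(g^2).
\]
If $\rho$ is complex, then $\cS(\rho)=0$.
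If $\rho$ is real, of class $n\in\BW(\bR)=\Z8$, then $\cS(\rho)=e^{2\pi i n/8}$.
In particular, $\cS(\rho)$ determines whether $\rho$ is real, and if it is, determines its class.
\end{theorem}

The idea of our proof is to read the sum over $g$ as running along the diagonal of the matrix $\tr_V\rho(e_ge_h)$, $g,h\in G$.
Suitably scaled, this matrix squares to zero when $\rho$ is complex, and to a projector when $\rho$ is real.
In the first case the sum vanishes.
In the second it computes signatures, which depend on $B_\rho$ alone and are easy to evaluate.

Section~\ref{sec:proof} contains the proof, followed by a comparison with earlier arguments.
Beyond the facts recalled above, the proof needs only linear algebra.
Section~\ref{sec:pin} explains briefly what the signatures mean for gauge theories on pin$^-$ surfaces.

\section{Proof of the main theorem}\label{sec:proof}

For an element $x$ of a superalgebra $B=B_0\oplus B_1$, let $\Tr_B(x)$ be the ordinary trace of left multiplication by $x$ on $B$.
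It vanishes for odd $x$, so $B_0$ and $B_1$ are orthogonal for the symmetric bilinear form $\Tr_B(xy)$, the \emph{trace form}.
For $B$ over $\bR$, let $\sig B_j$ be the signature of this form on $B_j$, that is, the number of positive squares minus the number of negative squares.
We set
\begin{equation}\label{gamma}
\gamma(B):=\frac{\sig B_0+i\sig B_1}{\sqrt{\dim B}}
=\frac{1}{\sqrt{\dim B}}\sum_x i^{|x|}\sgn\Tr_B(x^2),
\end{equation}
where $x$ runs over any homogeneous orthogonal basis and $|x|$ is its parity.

\begin{lemma}\label{signature}
If $B$ is central simple over $\bR$, of class $n\in\BW(\bR)$, then $\gamma(B)=e^{2\pi i n/8}$.
\end{lemma}

\begin{proof}
Since $B$ is equivalent to $\Cl(1)^{\sotimes n}$ in the sense of \eqref{morita}, it is enough to check that
\begin{equation}\label{three}
\gamma(C\sotimes C')=\gamma(C)\gamma(C'),\qquad
\gamma(\End(\bR^{r|s}))=1,\qquad
\gamma(\Cl(1))=\frac{1+i}{\sqrt2}
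\end{equation}
for all real superalgebras $C,C'$ and all $r+s>0$.

For homogeneous $x\in C$ and $y\in C'$ we have $\Tr(x\otimes y)=\Tr(x)\Tr(y)$.
Indeed, if both are even, no sign enters the multiplication by $x\otimes y$.
Otherwise this multiplication sends each $C_j\otimes C'_k$ into a different summand, and both sides vanish.
Hence
\[
\Tr\bigl((x\otimes y)(x'\otimes y')\bigr)=(-1)^{|y||x'|}\Tr(xx')\Tr(yy').
\]
The tensor product of homogeneous orthogonal bases is therefore orthogonal, and the sum in \eqref{gamma} factorizes because $i^{|x\otimes y|}(-1)^{|x||y|}=i^{|x|}i^{|y|}$.

On $\End(\bR^{r|s})$, with $m=r+s$, we have $\Tr(x^2)=m\sum_a x_{aa}^2+2m\sum_{a<b}x_{ab}x_{ba}$.
The diagonal gives $m$ positive squares in the even part.
Each pair $a<b$ gives a plane of signature zero, which is wholly even or wholly odd.
So $\gamma=m/\sqrt{m^2}=1$.

Finally, $\Cl(1)$ has the orthogonal basis $1,u$, and both elements square to $1$.
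\end{proof}

We now turn to the group.
Let $p$ be the unit of $A_\rho$, an even central idempotent of $A$.
Define a matrix $M$ indexed by $G$ by
\begin{equation}\label{M}
M_{g,h}:=t(pe_ge_h),\qquad\text{where } t:=\frac{1}{|G|}\Tr_A.
\end{equation}
It is symmetric, and block diagonal with blocks $M_0,M_1$ indexed by $G_0,G_1$.
The next lemma is a form of the orthogonality relation for characters.

\begin{lemma}\label{square}
$M^2$ is the matrix of multiplication by $p^*p$ in the basis $e_g$.
\end{lemma}

\begin{proof}
The elements $\pm e_g$ form a finite group, which acts on $A$ by signed permutations of the basis.
This gives $t(e_g^{-1}e_h)=\delta_{g,h}$, so $\{e_g\}$ and $\{e_g^{-1}\}$ are dual bases for the form $t(xy)$.
An element $a$ of this group acts on $pA$ with roots of unity as eigenvalues, so $t(pa^{-1})=\overline{t(pa)}$.
Expanding in the two bases, we get
\[
pe_g=\sum_h M_{g,h}\,e_h^{-1},\qquad
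pe_h^{-1}=\sum_k t\bigl(p(e_he_k)^{-1}\bigr)e_k=\sum_k\overline{M_{h,k}}\,e_k.
\]
Applying $*$ to the second equation gives $p^*e_h^{-1}=\sum_kM_{h,k}e_k$.
Multiplying the first by $p^*$ then gives $p^*pe_g=\sum_k(M^2)_{g,k}e_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{dim}, the left module $pA=A_\rho$ consists of $d_\rho^2/\dim V=d_\rho/\sqrt2^{\,q(\rho)}$ copies of $V$.
Since $e_g^2=(-1)^{\alpha(g,g)}e_{g^2}$, we find
\begin{equation}\label{trace}
M_{g,g}=\frac{d_\rho\,(-1)^{\alpha(g,g)}\chi(g^2)}{\sqrt2^{\,q(\rho)}|G|},
\qquad\text{so that}\qquad
\cS(\rho)=\frac{\tr M_0+i\tr M_1}{d_\rho}.
\end{equation}

If $\rho$ is complex, $p$ and $p^*$ lie in different factors of $A$, so $M^2=0$ by Lemma~\ref{square}.
Both blocks are nilpotent, and $\cS(\rho)=0$.

If $\rho$ is real, then $p^*=p$.
The elements $pe_g$ with $g\in G_j$ span $(B_\rho)_j$ over $\bR$, and $\Tr_A$ restricts to $\Tr_{B_\rho}$ on $B_\rho$.
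Thus $|G|M_j$ is the Gram matrix of the trace form on a spanning family of $(B_\rho)_j$.
Linear relations in the family contribute only null vectors, so $M_j$ is a real symmetric matrix of signature $\sig(B_\rho)_j$.
By Lemma~\ref{square}, $M^2$ is a projector.
The eigenvalues of $M_j$ therefore lie in $\{0,\pm1\}$, and its trace equals its signature.
Now \eqref{trace} reads
\begin{equation}\label{result}
\cS(\rho)=\gamma(B_\rho),
\end{equation}
which is $e^{2\pi i n/8}$ by Lemma~\ref{signature}.
\end{proof}

We quoted $\BW(\bR)=\Z8$ because it is part of the statement, but it also follows quickly from \eqref{three}.
Those identities make $\gamma$ a homomorphism $\BW(\bR)\to\bC^\times$ whose image contains the eighth roots of unity.
The inverse of the class of $B$ is given by the opposite product $x\cdot y=(-1)^{|x||y|}yx$.
Left and right multiplication have the same trace on a semisimple algebra, so passing to this product changes only the sign of $\sig B_1$.
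Hence $\gamma(B)^{-1}=\overline{\gamma(B)}$, that is, $|\gamma(B)|=1$.
Now represent a class by a division superalgebra $D$.
It has dimension $k=1$ or $2$ over $D_0$, so the real part of $\gamma(D)$ is $\gamma(D_0)/\sqrt k$.
By Frobenius's theorem on real division algebras, $D_0$ is $\bR$, $\bC$ or $\bH$, with $\gamma(D_0)=1$, $0$ or $-1$.
So $\gamma(D)$ is an eighth root of unity, and it equals $1$ only for $D=\bR$.
Thus $\gamma$ is an isomorphism onto the eighth roots of unity.

Let us compare this with the earlier proofs.
The main proof in \cite{IT} realizes the Clifford algebras as twisted group superalgebras, and shows that $\cS$ is multiplicative on irreducible constituents of tensor products of supermodules.
It then enlarges $G$ until the class of $\rho$ is trivial.
The remaining cases are settled by restricting to $G_0$ and applying a projective version of the Frobenius-Schur theorem to both $G$ and $G_0$.
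We owe to that proof the idea of combining multiplicativity with the value on $\Cl(1)$.
In Lemma~\ref{signature} this idea is applied to quadratic forms, where no cocycles or irreducible constituents have to be tracked.
The other steps are not needed, and the ordinary and projective Frobenius-Schur theorems come out as the case $\varphi=0$.

A second proof, sketched in \cite{IT}, starts from Gow's indicator for a subgroup of index two \cite[Lemma~2.1]{Gow}, see also \cite{KM}, and matches its values against the table of the eight real types.
Closely related indicators appear in the treatments of the tenfold way by Geiko and Moore \cite[Sec.~5]{GM}, Rumynin and Taylor \cite{RT1,RT2}, and Yuan and Qi \cite{YQ}, which are organized around the list of the ten types.
The identity \eqref{result} makes a comparison with such a list unnecessary.

Both of our lemmas have ungraded precedents.
The signature of the trace form of an ordinary central simple algebra, which over $\bR$ detects its Brauer class, was computed by Lewis \cite{Lewis}.
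For Clifford algebras, the count of basis monomials with square $+1$ and $-1$ is a known way to see the periodicity modulo $8$, see e.g.~\cite{ER,Shirokov}.
In that case \eqref{gamma} is Brown's Gauss sum \cite{Brown}, as was noted for the indicator in \cite{IT}.
As for $M$, it is the matrix of multiplication by $p$ followed by the linear map $e_g\mapsto e_g^{-1}$.
Expressing the ordinary indicator through the trace of this map on a simple factor is the method of Linchenko and Montgomery \cite{LM}.
What we add is the identification \eqref{result} of the super indicator with the pair of signatures, and the proof that results from it.

\section{Relation to gauge theories on the pin$^-$ projective plane}\label{sec:pin}

The invariant $\gamma$ can also be evaluated on the whole real superalgebra $\bR[G]_{\varphi,\alpha}$ spanned by the $e_g$.
In this section we normalize $\alpha$ so that $e_1=1$.
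The idempotents $p$ add up to $1$, so the matrices \eqref{M} add up to $t(e_ge_h)$.
This is a symmetric signed permutation matrix, and again each of its two blocks has trace equal to its signature.
With \eqref{trace} we obtain
\begin{equation}\label{RP2}
\frac{\gamma(\bR[G]_{\varphi,\alpha})}{\sqrt{|G|}}
=\frac1{|G|}\sum_{g^2=1}i^{\varphi(g)}(-1)^{\alpha(g,g)}
=\sum_{\rho\text{ real}}\cS(\rho)\frac{d_\rho}{|G|}.
\end{equation}
The middle expression is a weighted count of homomorphisms $\pi_1(\mathbb{RP}^2)\to G$.
It is the partition function of the gauge theory with action $(\varphi,\alpha)$ for one of the two pin$^-$ structures on $\mathbb{RP}^2$, and the second equality is the corresponding case of the formula in \cite[Sec.~3]{IT}.
The first equality says that the real and imaginary parts of this partition function are signatures divided by $|G|$.

This fits with the work of Turzillo \cite{Turzillo}, who constructs pin$^-$ state sums from real separable superalgebras.
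He shows that they are Morita invariant and multiplicative under $\sotimes$, and that the Clifford algebras yield the powers of the Arf-Brown-Kervaire invariant.
The three identities \eqref{three} are elementary counterparts of these three statements for the projective plane.

\end{document}
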